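\documentclass[sigconf,nonacm]{acmart}
\usepackage{amsmath,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{QAnchor: A Quantum Constraint Solver with a Nearly Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Test generation for quantum programs calls for input states that meet measurement requirements at several moments of an execution. QSolver passes this task to an SMT solver over $2^{n+1}$ real unknowns for $n$ qubits, and it times out on some three-qubit programs. We present QAnchor, a randomized algorithm for the same five constraint types. For $G$ gates, $m$ moments and additive tolerance $\eps$, it uses $2^{O(\kappa)}\,nG\,2^n$ operations, where $\kappa=\eps^{-2}\ln(1+\eps\sqrt m)\le\sqrt m/\eps$. For fixed $m$ and $\eps$, solving thus costs $O(n)$ simulations of the program. For Clifford programs with the three probability constraint types, the dependence on $n$ becomes polynomial. We also prove that, under the randomized Satisfiability Hypothesis, $\kappa$ cannot be replaced by $\kappa^{1-c}$ for any $c>0$. All results are theoretical.
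\end{abstract}

\maketitle

\section{Introduction}
To steer a quantum program along a chosen path, a tester needs one input state that yields prescribed measurement statistics at several moments~\cite{concolic}. Each requirement is quadratic in the amplitudes, and the set of suitable states is not convex.

QSolver, by Xia, Fu and Zhao~\cite{qsolver}, formulates this task with five constraint types and solves it with dReal~\cite{dreal}. It has no running-time bound, and exhaustive search over its unknowns is doubly exponential in the number $n$ of qubits. Its experiments end at four qubits, with timeouts on some single-gate benchmarks. Later tools address other questions. ConQEC~\cite{conqec} is specialized to error-correction code. Ying~\cite{ying} studies satisfiability of a Hermitian predicate, for which pure and mixed states are interchangeable.

Complexity theory offers general bounds for pure states under $M$ checks. Kamminga and Rudolph~\cite{kr} apply the method of Grigoriev and Pasechnik~\cite{gp}, whose cost is $2^{O(nM)}$. Gay et al.~\cite{gay} place the gapped problem in QMA. To detect one check violated by $\eps$, their verifier uses $O(M\eps^{-4}\log^2M)$ registers of $n$ qubits each. These results allow more general measurements than QSolver does. As classical algorithms, however, both multiply $n$ by $M$ in the exponent, and one equality requirement of QSolver already contains $2^n$ checks.

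We present QAnchor, which separates $n$ from the other parameters. For $m$ moments and tolerance $0<\eps\le1$, define
\[
 \kappa=\kappa(m,\eps)=\eps^{-2}\ln(1+\eps\sqrt m).
\]
This is $\Theta(\sqrt m/\eps)$ for $m\le\eps^{-2}$, and it grows logarithmically in $m$ afterwards. We establish three results.
\begin{itemize}
\item \textbf{General programs.} All five constraint types, on any program with $G$ gates, are solved in $2^{O(\kappa)}nG2^n$ operations (Theorem~\ref{thm:main}).
\item \textbf{Clifford programs.} For the types $==$, $>$ and $<$, the factor $2^n$ is replaced by a polynomial (Theorem~\ref{thm:cliff}). Using stabilizers was suggested as future work in~\cite{qsolver}.
\item \textbf{Limits.} Gap 3SAT on $\Omega(\kappa)$ variables reduces to the problem, for all large $m$ and small $\eps$ (Theorem~\ref{thm:hard}). Conditionally, therefore, $\kappa$ cannot be lowered by a fixed power (Corollary~\ref{cor:hard}).
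\end{itemize}

The closest algorithm is that of Karnin et al.~\cite{fhp} for the furthest hyperplane problem. It guesses signs from a random direction and then solves a convex program, and it comes with a nearly matching lower bound. That problem has only lower bounds on magnitudes, so scaling a vector up is harmless. Here upper bounds and support constraints are present too, and reaching the unit sphere is the main difficulty. We borrow three further ideas: anchor vectors from phase retrieval~\cite{br,gs}, the use of \v{S}id\'ak's inequality in discrepancy theory~\cite{gian}, and the relaxation method for convex feasibility~\cite{agmon}.

\section{Preliminaries}
We begin with a standard example (see, e.g.,~\cite{gay}). Run the gates H, S, H on one qubit, and require uniform outcomes at the start, after the first gate and at the end. This asks all three Bloch coordinates to vanish. The maximally mixed state complies, but no pure state does. Relaxing the problem to density matrices therefore gives wrong answers.

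\subsection{Quantum States and Gates}
Let $N=2^n$. A state is a unit vector in $\mathbb C^N$, and inner products are linear in the second argument. A program has $G\ge1$ gates, each acting on at most three qubits. Let $U_t$ be the product of the gates before moment $t\in\{1,\dots,m\}$. For an index $i=(t,x)$ with $0\le x<N$ and any vector $\psi$, write
\[
 v_i=U_t^\dagger|x\rangle,\qquad \psi_i=\ip{v_i}{\psi}.
\]
For a state, $|\psi_i|^2$ is the probability of outcome $x$ at moment $t$. Each moment supplies an orthonormal basis, so
\begin{equation}\label{eq:parseval}
 \textstyle\sum_i|\psi_i|^2=m\|\psi\|^2 .
\end{equation}

\subsection{Quantum Constraints}
An \emph{instance} gives an interval $[\ell_i,u_i]\subseteq[0,1]$ for every index and a set $Z_t$ of forbidden outcomes for every moment. Let $\Pi_t$ project onto the span of the $v_{(t,x)}$ with $x\in Z_t$. Table~\ref{tab} expresses the constraints of QSolver in this form. We read its one strict inequality as non-strict.

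\begin{table}[h]
\caption{The five constraint types of~\cite{qsolver}, with margin $\delta$. Intervals are clipped to $[0,1]$ and default to $[0,1]$.}
\label{tab}
\begin{tabular}{|c|l|l|}
\hline
\textbf{Flag}&\textbf{Data}&\textbf{Representation}\\\hline
$in$&outcome set $S_r$&$Z_t=$ complement of $S_r$\\
$not\_in$&outcome set $S_r$&$Z_t=S_r$\\
$==$&distribution $D$&$[D_x-\delta,D_x+\delta]$ for all $x$\\
$>$&pairs $(x,p)$&$[p-\delta,1]$\\
$<$&pairs $(x,p)$&$[0,p+\delta]$\\\hline
\end{tabular}
\end{table}

A state $\psi$ is an \emph{$\eps$-solution} if, for all $i$ and $t$,
\[
 \ell_i-\eps\le|\psi_i|^2\le u_i+\eps,\qquad\|\Pi_t\psi\|^2\le\eps .
\]
The assertions of QSolver likewise use an additive tolerance, per outcome for probabilities and on the total mass for supports. An instance is \emph{satisfiable} if it has a $0$-solution. An \emph{$\eps$-solver} always returns either an $\eps$-solution or \textit{unsat}, and on a satisfiable instance it returns \textit{unsat} with probability at most $1/3$. Repeating it $k$ times lowers this to $3^{-k}$. This is a randomized analogue of the guarantee of dReal.

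\subsection{Gaussian Vectors}
A \emph{standard Gaussian} $z\in\mathbb C^N$ has density $\pi^{-N}e^{-\|z\|^2}$. Let $h(x)=1/(e^x-1)$, with $h(\infty)=0$. This function decreases, and convexity of $e^x-1$ gives
\begin{equation}\label{eq:h}
 h(x/s)\le s\,h(x)\qquad(x>0,\ 0\le s\le1).
\end{equation}
A \emph{slab} is a set $\{z:|\re\ip az|\le r\}$, and its \emph{cost} is $\frac12h(r^2/\|a\|^2)$.

\begin{lemma}\label{lem:slab}
A standard Gaussian lies in a finite intersection of slabs of total cost $c$ with probability at least $e^{-c}$.
\end{lemma}
\begin{proof}
\v{S}id\'ak's inequality~\cite{sidak} states that centered jointly Gaussian real variables satisfy $\Pr[\forall j:|X_j|\le r_j]\ge\prod_j\Pr[|X_j|\le r_j]$. It remains to treat one slab. The real and imaginary parts of $\ip az$ are independent and identically distributed, and $|\ip az|^2$ is exponential with mean $\|a\|^2$. With $x=r^2/\|a\|^2$,
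\[
 \Pr[|\re\ip az|\le r]^2\ge1-e^{-x}=\frac1{1+h(x)}\ge e^{-h(x)}.\qedhere
\]
\end{proof}

\section{Approach}
Two parts of the problem are nonconvex: the lower bounds and the condition $\|\psi\|=1$. QAnchor linearizes the lower bounds with random phases, solves the resulting problem inside the unit ball, and then moves out to the sphere. This section gives the workflow and justifies each step.

\subsection{Workflow of QAnchor}
Set
\begin{gather*}
 \eta=\eps/20,\qquad\lambda=2\eta^{-2}\ln(1+\eta\sqrt m),\\
 R=2N+12\lambda,\qquad q=\Big\lceil\frac m{2\eta}\ln\frac{mR}\eta\Big\rceil .
\end{gather*}
Let $W=\sum_t\Pi_t$ and define the \emph{filter} $F=(I-W/m)^q$. Then $0\preceq F\preceq I$, and $F$ fixes every $0$-solution. Call an index $i$ \emph{heavy} if $\ell_i>4\eta$. One \emph{trial} draws independent standard Gaussians $z,z'$ and performs four steps.

\begin{itemize}
\item \textbf{Anchoring:} Compute $g=Fz/\sqrt\lambda$. For heavy $i$, let $\omega_i=g_i/|g_i|$, with $\omega_i=1$ if $g_i=0$.
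\item \textbf{Projection:} Consider the closed convex sets $\ker\Pi_t$ and
\begin{align*}
 \mathcal U_i&=\{\psi:|\psi_i|\le\sqrt{u_i}\}&&(\text{all }i),\\
 \mathcal L_i&=\{\psi:\re(\bar\omega_i\psi_i)\ge\sqrt{\ell_i-4\eta}\}&&(\text{heavy }i).
\end{align*}
Start at $\phi=0$. While one of these sets is farther than $\eta$ from $\phi$, project $\phi$ onto that set and then onto the unit ball. Abandon the trial if this needs more than $2\eta^{-2}$ rounds.
\item \textbf{Normalization:} On each of the segments $[\phi,g]$ and $[\phi,\phi+Fz']$, take a unit vector if there is one.
\item \textbf{Checking:} Simulate the program on these candidates, and return one if it is an $\eps$-solution.
\end{itemize}
After $\lceil3e^{5\lambda}\rceil$ unsuccessful trials, QAnchor returns \textit{unsat}.

For the rest of this section, fix a $0$-solution $\psi^*$. Let $\tau=\tr F^2$, which measures how many dimensions survive the filter. The algorithm does not need to know $\tau$.

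\subsection{Harmless Perturbations}
We first record three properties of $\lambda$:
\begin{equation}\label{eq:lambda}
 \lambda\ge\frac1\eta\ge20,\qquad m\,h(\eta^2\lambda)\le\frac\lambda4,\qquad h(\eta\lambda)\le\frac1{4m}.
\end{equation}
The first follows from $\ln(1+\eta)\ge\eta/2$. For the second, put $x=\eta\sqrt m$. Then $m\,h(\eta^2\lambda)=\eta^{-2}x/(2+x)$, and $\ln(1+x)\ge2x/(2+x)$. For the third, Bernoulli's inequality and $2\sqrt m+m^{3/2}\ge2\sqrt2\,m$ give
\begin{align*}
 e^{\eta\lambda}&=(1+\eta\sqrt m)^{2/\eta}\ge(1+\sqrt m/8)^{16}\\
 &\ge1+2\sqrt m+\tfrac{15}8m+m^{3/2}\ge1+4m .
\end{align*}

For $\|\phi\|\le1$, let $K(\phi)$ be the set of vectors $w$ such that, for all $i$,
\[
 |\re w_i|\le\sqrt\eta,\quad|\im w_i|\le\sqrt\eta,\quad|\re(\bar\phi_iw_i)|\le\eta .
\]
This set is convex and symmetric about $0$. Expanding the square shows
\begin{equation}\label{eq:K}
 \big||\phi_i+w_i|^2-|\phi_i|^2\big|\le4\eta\qquad(w\in K(\phi)).
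\end{equation}
Although $K(\phi)$ is defined by $3mN$ conditions, their total cost has a bound independent of $N$.

\begin{lemma}\label{lem:cost}
Let $\|\phi\|\le1$ and $\mu\ge\max(\lambda,\tau/4)$. Then $\{z:Fz/\sqrt\mu\in K(\phi)\}$ is an intersection of slabs of total cost at most $9\lambda/8$.
\end{lemma}
\begin{proof}
For $w=Fz/\sqrt\mu$ we have $w_i=\ip{Fv_i}z/\sqrt\mu$. Also $\|Fv_i\|\le1$ and $\sum_i\|Fv_i\|^2=m\tau$. By~\eqref{eq:h}, the first two conditions at index $i$ together cost at most $\|Fv_i\|^2h(\eta\mu)$. By~\eqref{eq:h} and~\eqref{eq:lambda}, these bounds sum to
\[
 m\tau\,h(\eta\mu)\le4m\mu\,h(\eta\mu)\le4m\lambda\,h(\eta\lambda)\le\lambda .
\]
The third condition costs at most $\frac12h(\eta^2\lambda/|\phi_i|^2)\le\frac12|\phi_i|^2h(\eta^2\lambda)$. By~\eqref{eq:parseval} and~\eqref{eq:lambda}, these bounds sum to at most $\lambda/8$.
\end{proof}

\subsection{Guessing by an Anchor}
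We now recenter the Gaussian at $\psi^*$, which costs about $\lambda$ in the exponent. For $m\le\eta^{-2}$, the third family of slabs costs about $m/(\eta^2\lambda)$. Balancing these two costs is what produces $\sqrt m/\eps$.

\begin{lemma}\label{lem:anchor}
With probability at least $e^{-3\lambda}$, both of the following hold.
\begin{enumerate}
\item[(a)] $|g_i-\psi_i^*|^2\le2\eta$ for every heavy $i$.
\item[(b)] If $\tau\le4\lambda$, then $g-\psi^*\in K(\psi^*)$ and $\|g\|\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define a set $A$ of vectors $y$, writing $w=Fy/\sqrt\lambda$. If $\tau\le4\lambda$, require $w\in K(\psi^*)$, which costs at most $9\lambda/8$ by Lemma~\ref{lem:cost}. Otherwise require only $|\re w_i|,|\im w_i|\le\sqrt\eta$ for heavy $i$. By~\eqref{eq:parseval} applied to $\psi^*$, at most $m/(4\eta)$ indices are heavy, so this costs at most $\frac m{4\eta}h(\eta\lambda)\le\lambda$. In both cases also require $|\re\ip{\psi^*}y|\le1$, which costs $h(1)/2<0.3$.

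Let $A_+$ be the part of $A$ where $\re\ip{\psi^*}y\ge0$. By Lemma~\ref{lem:slab} and symmetry, its Gaussian measure is at least $e^{-9\lambda/8-1}$. For $y\in A_+$,
\[
 \|\sqrt\lambda\psi^*+y\|^2\le\lambda+2\sqrt\lambda+\|y\|^2 .
\]
Comparing densities and using $\lambda\ge20$, we obtain
\[
 \Pr[z\in\sqrt\lambda\psi^*+A_+]\ge e^{-\lambda-2\sqrt\lambda-9\lambda/8-1}\ge e^{-3\lambda}.
\]
On this event $g=\psi^*+w$, because $F\psi^*=\psi^*$. Moreover $\|g\|\ge\re\ip{\psi^*}g=1+\re\ip{\psi^*}y/\sqrt\lambda\ge1$. Both claims follow.
\end{proof}

\subsection{Solving by Projection}
We use the following fact for $\alpha,\alpha'\in[0,1]$:
\begin{equation}\label{eq:sq}
 \alpha\le\alpha'+\eta\quad\Longrightarrow\quad\alpha^2\le\alpha'^2+2\eta .
\end{equation}

\begin{lemma}\label{lem:proj}
If (a) holds, the trial is not abandoned. Whenever the projection step finishes, $\|\phi\|\le1$, $\|\Pi_t\phi\|\le\eta$ for all $t$, and
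\[
 \ell_i-6\eta\le|\phi_i|^2\le u_i+2\eta\qquad\text{for all }i.
\]
\end{lemma}
\begin{proof}
For heavy $i$, let $\alpha$ and $\alpha'$ be the real and imaginary parts of $\bar\omega_i\psi_i^*$. By (a), $(\alpha-|g_i|)^2+\alpha'^2\le2\eta$. If $\alpha<0$, this gives $|\psi_i^*|^2\le2\eta<\ell_i$, which is impossible. Hence $\alpha\ge\sqrt{\ell_i-2\eta}$, and $\psi^*\in\mathcal L_i$. The state $\psi^*$ also lies in every $\mathcal U_i$ and every $\ker\Pi_t$.

If $\phi'$ is the projection of $\phi$ onto a closed convex set containing $\psi^*$, then $\|\phi'-\psi^*\|^2\le\|\phi-\psi^*\|^2-\|\phi-\phi'\|^2$. The squared distance to $\psi^*$ starts at $1$ and falls by more than $\eta^2$ per round, so there are fewer than $\eta^{-2}$ rounds.

At the end, $\phi$ is within $\eta$ of every set. Thus $\|\Pi_t\phi\|\le\eta$ and $|\phi_i|\le\sqrt{u_i}+\eta$, and $|\phi_i|\ge\sqrt{\ell_i-4\eta}-\eta$ for heavy $i$. Now apply~\eqref{eq:sq}. For the other indices the lower bound is trivial.
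\end{proof}

\subsection{Reaching the Unit Sphere}
The filter keeps both candidates close to the support constraints. No assumption on the spectral gap of $W$ is needed.

\begin{lemma}\label{lem:leak}
Let $\phi$ be the output of the projection step. If $\psi=c\phi+Fy$ is a unit vector with $0\le c\le1$ and $\|y\|^2\le R$, then $\|\Pi_t\psi\|^2\le7\eta$ for all $t$.
\end{lemma}
\begin{proof}
We have $\|Fy\|\le2$. Splitting the spectrum of $W$ at $\eta$ gives
\[
 \|\Pi_tFy\|^2\le\ip{Fy}{WFy}\le4\eta+me^{-2q\eta/m}R\le5\eta .
\]
Hence $\|\Pi_t\psi\|^2\le(\eta+\sqrt{5\eta})^2\le7\eta$.
\end{proof}

The two segments serve complementary cases. When few dimensions survive the filter, a good anchor lies outside the open unit ball and nearly satisfies every interval. When many survive, a random direction adds norm while changing each probability very little.

\begin{lemma}\label{lem:trial}
With probability at least $\frac12e^{-5\lambda}$, a trial produces an $(\eps/2)$-solution.
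\end{lemma}
\begin{proof}
Fix any $z$ for which (a) and (b) hold. Lemma~\ref{lem:proj} then supplies $\phi$. We first treat the intervals.

\emph{Case $\tau\le4\lambda$.} Consider the convex set defined by $|\psi_i|^2\le u_i+4\eta$ for all $i$ and $\re(\bar\omega_i\psi_i)\ge\sqrt{\ell_i-4\eta}-\eta$ for heavy $i$. It contains $\phi$. It contains $g$ by (b), by~\eqref{eq:K} and because $\bar\omega_ig_i=|g_i|$. Since $\|\phi\|\le1\le\|g\|$, the segment $[\phi,g]$ contains a unit vector. By convexity and~\eqref{eq:sq}, every such vector meets all intervals within $6\eta$.

\emph{Case $\tau>4\lambda$.} Put $\mu=\tau/4$ and $w=Fz'/\sqrt\mu$. By Lemmas~\ref{lem:slab} and~\ref{lem:cost}, $\Pr[w\in K(\phi)]\ge e^{-9\lambda/8}$. Let $f_j$ be the eigenvalues of $F$. Markov's inequality and the bound $1+x\ge2^x$ on $[0,1]$ give
\begin{align*}
 \Pr[\|w\|<1]&\le e^\mu\,\mathbb E\,e^{-\|Fz'\|^2}=e^\mu\textstyle\prod_j(1+f_j^2)^{-1}\\
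 &\le e^\mu2^{-4\mu}\le e^{-7\lambda/4}.
\end{align*}
By the symmetry $w\mapsto-w$, the conditions $w\in K(\phi)$, $\|w\|\ge1$ and $\re\ip\phi w\ge0$ hold together with probability at least
\[
 \tfrac12\big(e^{-9\lambda/8}-e^{-7\lambda/4}\big)\ge e^{-2\lambda}.
\]
In that event $\|\phi+sw\|$ increases strictly for $s\ge0$ and is at least $1$ at $s=1$. As $\mu\ge1$, the segment $[\phi,\phi+Fz']$ contains exactly one unit vector, and it equals $\phi+sw$ with $s\le1$. Since $sw\in K(\phi)$, Lemma~\ref{lem:proj} and~\eqref{eq:K} show that it meets all intervals within $10\eta$.

Combining either case with Lemma~\ref{lem:anchor}, a candidate meets all intervals within $10\eta=\eps/2$ with probability at least $e^{-5\lambda}$. Without any conditioning, $\Pr[\|z\|^2>R]\le e^{-R/2}\,\mathbb Ee^{\|z\|^2/2}=2^Ne^{-R/2}\le e^{-6\lambda}$, and likewise for $z'$. Outside these two events, Lemma~\ref{lem:leak} applies to both candidates. Finally, $e^{-5\lambda}-2e^{-6\lambda}\ge\frac12e^{-5\lambda}$.
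\end{proof}

\section{Analysis}
We now bound the cost of QAnchor and show how far it could be improved. We count arithmetic operations, including square roots and Gaussian samples.

\subsection{Performance on General Programs}
\begin{theorem}\label{thm:main}
For every $0<\eps\le1$, QAnchor is an $\eps$-solver that uses $2^{O(\kappa)}\,nG\,2^n$ operations. The implied constant is absolute.
\end{theorem}
\begin{proof}
Every returned state has been checked. By Lemma~\ref{lem:trial}, all trials fail on a satisfiable instance with probability at most $e^{-3/2}<1/3$.

One forward pass through the program computes all $\psi_i$ in $O((G+m)N)$ operations. One backward pass, which adds the forbidden part of $U_t\psi$ at each moment $t$, then computes $W\psi$. A projection round also takes $O(1)$ passes. A trial therefore takes $O(q+\eta^{-2})\le n\cdot\mathrm{poly}(m/\eps)$ passes. Bernoulli's inequality gives $\kappa\ge\eps^{-1}\ln(1+\sqrt m)$, so $\mathrm{poly}(m/\eps)\le2^{O(\kappa)}$. The number of trials is $2^{O(\kappa)}$ because $\lambda\le800\kappa$.
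\end{proof}

\emph{Precision.} Exact arithmetic is not essential. The filter is a product of contractions, and projections are nonexpansive. Under (a), $|g_i|\ge\sqrt\eta/2$ for heavy $i$, so the phases are stable, and $\psi^*$ lies in $\mathcal L_i$ with slack. The round limit and the final tolerance each have a factor of two to spare. Thus it suffices to compute each step to additive error $(\eta/R)^{O(1)}$, locating the sphere by bisection. This needs only $\mathrm{poly}(n,\log G,\kappa)$ bits per number.

\emph{One moment.} The case $m=1$ needs no search. Replace $u_x$ by $0$ for $x\in Z_1$. The instance is satisfiable exactly when $\ell_x\le u_x$ for all $x$ and $\sum_x\ell_x\le1\le\sum_xu_x$. In that case some convex combination $p$ of $\ell$ and $u$ sums to $1$, and $U_1^\dagger\sum_x\sqrt{p_x}|x\rangle$ is a $0$-solution. This takes $O(G2^n)$ operations.

\subsection{Performance on Clifford Programs}
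Call an instance \emph{listed} if, at each moment, some intervals are given explicitly and all the others equal one default interval $[0,u]$.

We use standard facts about stabilizer states~\cite{bg,bbc}. They can be stored with their global phase, updated by Clifford gates and sampled uniformly, and their inner products can be computed, all in polynomial time. Their nonzero amplitudes have equal modulus and occupy an efficiently computable affine subspace. A uniformly random stabilizer state $\sigma$ satisfies $\mathbb E|\ip v\sigma|^4=2/(N(N+1))$ for every unit vector $v$~\cite{kg}.

\begin{theorem}\label{thm:cliff}
Listed instances of length $s$ with only Clifford gates and no forbidden outcomes have an $\eps$-solver that uses $2^{O(\kappa)}\mathrm{poly}(n,s)$ operations. It returns its state as a linear combination of $\mathrm{poly}(m/\eps)$ stabilizer states. For fixed $\eps$, the cost is polynomial.
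\end{theorem}
\begin{proof}
If $N\le64m/\eta^4$, apply Theorem~\ref{thm:main}. If more than $m/(4\eta)$ indices are heavy, return \textit{unsat}, which is correct by~\eqref{eq:parseval}. Otherwise we modify the trial. Here $F=I$, and each $v_i$ is a stabilizer state.

\emph{Anchoring.} Only the heavy coordinates of $g$ are needed. They form a Gaussian vector with covariances $\ip{v_i}{v_j}/\lambda$, which we sample directly.

\emph{Projection.} Each round adds a multiple $cv_j$ with $|c|\le2$ and then possibly shrinks $\phi$. We can thus store $\phi=\sum_kc_kv_{j_k}$ with at most $2\eta^{-2}$ terms and $\sum_k|c_k|\le4\eta^{-2}$. The sets $\mathcal L_i$ are tested directly. If $\mathcal U_i$ is farther than $\eta$, then $|\phi_i|>\eta$, so $|\ip{v_i}{v_{j_k}}|>\eta^3/4$ for some $k$. For $i=(t,x)$, this inner product is an amplitude of $U_tv_{j_k}$, whose support therefore has fewer than $16\eta^{-6}$ elements. Enumerating all supports of that size, over all $t$ and $k$, finds every such $i$.

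\emph{Normalization.} Draw a uniform stabilizer state $\sigma$. Then
\[
 \textstyle\mathbb E\sum_i|\sigma_i|^4=2m/(N+1)<\eta^4/32 .
\]
With probability at least $1/2$, all $|\sigma_i|\le\eta/2$. We check this from the support sizes of the states $U_t\sigma$ and abandon the trial if it fails. Choose $c\in[0,2]$ with $\|\phi+c\sigma\|=1$. Then $c\sigma\in K(\phi)$, so $\phi+c\sigma$ is a $10\eta$-solution by Lemma~\ref{lem:proj} and~\eqref{eq:K}. No further check is needed.

On a satisfiable instance, a trial succeeds with probability at least $\frac12e^{-3\lambda}$ by Lemmas~\ref{lem:anchor} and~\ref{lem:proj}. It costs $\mathrm{poly}(n,s,m/\eps)$ operations.
\end{proof}

Forbidden outcomes cannot be admitted here unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Take a program that does nothing, and express each clause of a 3CNF formula as a $not\_in$ constraint on three qubits. Measuring an $\eps$-solution gives an assignment that violates at most an $\eps$ fraction of the clauses in expectation. For $\eps<1/8$, it is NP-hard to distinguish satisfiable formulas from those with no such assignment~\cite{hastad}.

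\subsection{Limits in the Moments and the Tolerance}
The same function $\kappa$ arises from a reduction. We store an assignment in the signs of $d$ amplitudes, as in~\cite{abdfs}, and interfere it with $L$ reference amplitudes, as in holography. One moment can then read $L$ signs at tolerance about $1/\sqrt{Ld}$. About $d/L$ moments read them all, which gives $d\approx\sqrt m/\eps$. At larger tolerances we read $b$ signs jointly.

A \emph{$\Delta$-formula} is a CNF formula whose clauses have one to three literals on distinct variables, and in which each variable occurs at most $\Delta$ times.

\begin{theorem}\label{thm:hard}
For all $\gamma>0$ and $\Delta$ there is a constant $C$ with the following property. Let $\Phi$ be a $\Delta$-formula on $d\ge C$ variables, and let $m\ge C$ and $1/\eps\ge C$ be integers with $\kappa(m,\eps)\ge Cd$. In time $\mathrm{poly}(d,m,\log(1/\eps))$ one can build an instance with at most $m$ moments and $\log_2d+2$ qubits such that:
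\begin{enumerate}
\item if $\Phi$ is satisfiable, so is the instance;
\item if the instance has an $\eps$-solution, some assignment violates fewer than $\gamma d$ clauses.
\end{enumerate}
\end{theorem}

\begin{proof}
Constants in $O(\cdot)$ depend only on $\Delta$. We take $\zeta>0$ small in terms of $\gamma$ and $\Delta$, and then $C$ large in terms of $\zeta$ and $\Delta$.

\emph{Linear tests.} A test $T$ on $y\in\mathbb C^d$ is an inequality $\re\ip{a_T}y\le\beta_T$ with $\|a_T\|=1$ and $|\beta_T|\le1$. Each variable $j$ has the four tests $\pm\re y_j\le1$ and $\pm\im y_j\le0$. A clause with $k$ literals of signs $s_j$ has the test
\[
 \textstyle-\re\sum_js_jy_j/\sqrt k\le(k-2)/\sqrt k .
\]
Let $E(y)$ be the vector of violations $\max(0,\re\ip{a_T}y-\beta_T)$. An assignment $y\in\{\pm1\}^d$ has $|\ip{a_T}y|\le\sqrt3$ for all $T$. It fails only the tests of its violated clauses, each by $2/\sqrt k>1$.

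Greedy coloring splits the tests into $\chi=3\Delta+10$ classes, within each of which the supports are disjoint. Each class consists of at most $d$ orthonormal vectors. Therefore
\begin{equation}\label{eq:bessel}
 \textstyle\sum_T|\ip{a_T}y|^2\le\chi\|y\|^2 ,
\end{equation}
and $E$ is $\sqrt\chi$-Lipschitz.

\emph{Parameters.} We choose positive integers $b,L$ with
\begin{equation}\label{eq:bL}
 bL\le\zeta^2d,\qquad\eps^2Ld\le\zeta^2b,\qquad3\chi8^b\frac d{bL}\le m .
\end{equation}
The first two conditions imply $\eps L\le\zeta^2$.

If $\eps^2d\le\zeta^2$, take $b=1$ and $L=\lfloor\min(\zeta^2d,\zeta^2/(\eps^2d))\rfloor\ge1$. From $Cd\le\kappa\le\sqrt m/\eps$ and $m\ge C$ we get
\[
 d/L\le2\zeta^{-2}\max(1,\eps^2d^2)\le2m/(\zeta^2C),
\]
so~\eqref{eq:bL} holds.

Otherwise take $L=1$ and $b=\lceil\eps^2d/\zeta^2\rceil\le2\eps^2d/\zeta^2\le\zeta^2d$. Now $\ln(1+\eps\sqrt m)\ge C\eps^2d\ge C\zeta^2b/2$, which gives $\eps^2m\ge3\chi8^b$ for large $C$. Since $d/b\le\eps^{-2}$, \eqref{eq:bL} holds again.

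\emph{Combined tests.} Split each class into at most $\lceil d/b\rceil$ \emph{blocks} of at most $b$ tests. For a block $B$ and a nonzero $c\in\mathbb Z_{\ge0}^B$ with $\sum_Tc_T\le2b$, put
\[
 \textstyle a_c=\sum_{T\in B}c_Ta_T/\|c\|,\qquad\beta_c=\sum_{T\in B}c_T\beta_T/\|c\| .
\]
Then $\|a_c\|=1$ and $|\beta_c|\le\sqrt b$. Each block has at most $\binom{3b}b\le8^b$ such vectors $c$.

\emph{The instance.} Add at least one padding dimension to $\mathbb C^L\oplus\mathbb C^d$ so that the total is a power of two, at most $4d$. Write a state as
\[
 \psi=\big(\rho/\sqrt{2L},\ y/\sqrt{2d},\ \text{padding}\big).
\]
Let $r_1,\dots,r_L$ be the standard basis of $\mathbb C^L$, let $r=\sum_jr_j/\sqrt L$, and let $f$ be a padding basis vector. One moment can constrain any orthonormal family, by taking $U_t$ to map it into the computational basis. We impose the following constraints.
\begin{enumerate}
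\item[(i)] Before any gate, the padding outcomes are forbidden.
\item[(ii)] One $>$ moment and one $<$ moment require $|\ip{r_j}\psi|^2=1/(2L)$ for all $j$.
\item[(iii)] One $<$ moment requires $|\ip{r_j-(r-f)/\sqrt L}\psi|^2\le0$ for all $j$. These vectors are orthonormal, being the images of the $r_j$ under the reflection that exchanges $r$ and $f$.
\item[(iv)] Group the blocks of each class into at most $\lceil d/(bL)\rceil$ batches of at most $L$ blocks, and give the blocks of a batch distinct labels $j\le L$. For every block, with label $j$, and each of its vectors $c$, require
\[
 \Big|\Big\langle\frac{r_j+a_c}{\sqrt2},\psi\Big\rangle\Big|^2\le\frac1{4L}+\frac{\beta_c}{2\sqrt{Ld}}+\frac{3b}{4d}.
\]
\end{enumerate}
The last bound lies in $[0,1]$ by~\eqref{eq:bL}. Choosing one $c$ for each block of a batch gives an orthonormal family, so a batch needs at most $8^b$ moments. The total is at most $4+\chi\lceil d/(bL)\rceil8^b\le m$.

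Each $U_{t+1}U_t^\dagger$ can be compiled into $\mathrm{poly}(d)$ single-qubit and CX gates~\cite{barenco}. Round the angles so that no probability changes by more than $\eps$. Loosen the bounds in (ii)--(iv) to rational numbers, by amounts between $\eps$ and $2\eps$. A state that satisfies (i)--(iv) exactly is then a $0$-solution, and every $\eps$-solution satisfies (i)--(iv) within $4\eps$.

\emph{Completeness.} With $\xi=\ip{a_c}y$, the left side of (iv) equals
\begin{equation}\label{eq:beam}
 \frac{|\rho_j|^2}{4L}+\frac{\re(\bar\rho_j\xi)}{2\sqrt{Ld}}+\frac{|\xi|^2}{4d}.
\end{equation}
Take all $\rho_j=1$, zero padding and a satisfying assignment $y$. Then $\re\xi\le\beta_c$ and $|\xi|^2\le3b$, so (iv) holds. Constraints (i)--(iii) hold as well.

\emph{Soundness.} Let $\psi$ be an $\eps$-solution. By (ii),
\[
 \big||\rho_j|^2-1\big|\le8\eps L\le8\zeta^2 .
\]
With (i) and $\|\psi\|=1$, this gives $\|y\|^2=(1\pm O(\zeta^2))d$. By (iii), all $\rho_j$ lie within $\sqrt{8\eps L}=O(\zeta)$ of one complex number. After a change of global phase, $|\rho_j-1|=O(\zeta)$ for all $j$. From (iv), \eqref{eq:beam} and~\eqref{eq:bL},
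\[
 \re(\bar\rho_j\xi)-\beta_c\le2\sqrt{Ld}\Big(\frac{3b}{4d}+6\eps\Big)\le14\zeta\sqrt b .
\]
Put $Y_B^2=\sum_{T\in B}|\ip{a_T}y|^2$, so that $|\xi|\le Y_B$. We conclude that
\begin{equation}\label{eq:agg}
 \re\ip{a_c}y-\beta_c\le O(\zeta)\,(\sqrt b+Y_B).
\end{equation}

Let $E_B$ be the restriction of $E(y)$ to $B$. If it is nonzero, take $c_T=\lceil\sqrt b\,E_T(y)/\|E_B\|\rceil$. Then $\sum_Tc_T\le2b$ and $\|c\|\le2\sqrt b$, and $c$ vanishes on the tests that $y$ passes. The left side of~\eqref{eq:agg} is therefore $\ip c{E_B}/\|c\|\ge\|E_B\|/2$. Square and sum over the at most $2\chi d/b$ blocks. By~\eqref{eq:bessel},
\[
 \|E(y)\|^2\le O(\zeta^2)(2\chi d+\chi\|y\|^2)=O(\zeta^2d).
\]

Let $y'$ be the point of $[-1,1]^d$ nearest to $y$. The variable tests give $\|y-y'\|\le\|E(y)\|$, so $\|y'\|^2\ge(1-O(\zeta))d$. Let $\hat y\in\{\pm1\}^d$ be a sign vector of $y'$. Then
\[
 \textstyle\|\hat y-y'\|^2=\sum_j(1-|y_j'|)^2\le d-\|y'\|^2=O(\zeta d).
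\]
Since $E$ is Lipschitz, $\|E(\hat y)\|^2=O(\zeta d)$. This bounds the number of clauses that $\hat y$ violates, and it is below $\gamma d$ for small $\zeta$.
\end{proof}

The Exponential Time Hypothesis was refuted in October 2026 (see~\cite{sh}), so we do not rely on it. Following Brunner et al.~\cite{sh}, we use the weaker \emph{Satisfiability Hypothesis} of Stearns and Hunt~\cite{stearns}. We need its randomized form: for no $c>0$ can a bounded-error algorithm decide CNF formulas of length $s$ in time $O(2^{s^{1-c}})$.

\begin{corollary}\label{cor:hard}
Assume the randomized Satisfiability Hypothesis. There is a constant $C$ for which the following holds. Fix $c>0$, and restrict attention to integers $1/\eps$ and to one of the families
\[
 m=\lceil C\eps^{-a}\rceil\ \ (a\ge0)\qquad\text{or}\qquad m=2^{\lceil\eps^{-a}\rceil}\ \ (a>0),
\]
with $a$ a fixed rational. Then no $\eps$-solver for that family runs in time $2^{O(\kappa^{1-c})}\mathrm{poly}(G,m,2^n)$.
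\end{corollary}
\begin{proof}
Dinur's PCP theorem~\cite{dinur}, with standard degree reduction~\cite{py}, provides constants $\gamma,\Delta$ and a polynomial-time map from CNF formulas of length $s$ to $\Delta$-formulas on $d\le s(\log s)^{O(1)}$ variables. It preserves satisfiability. If the input is unsatisfiable, every assignment violates at least $\gamma d$ clauses of the output.

Take $C$ from Theorem~\ref{thm:hard}, and choose the least integer $1/\eps$ with $\kappa\ge Cd$. In each family, consecutive values of $\kappa$ have bounded ratio, so $\kappa=O(d)$. Also $1/\eps=d^{\Theta(1)}$, so the theorem applies for large $d$, and
\[
 \ln m\le2\eps^2\kappa+2\ln(1/\eps)\le d^{1-\Omega(1)}.
\]
The reduction followed by the solver would decide the input in time $2^{d^{1-\Omega(1)}}\mathrm{poly}(s)\le2^{s^{1-\Omega(1)}}$.
\end{proof}

\subsection{Limits in the Number of Qubits}
The factor $2^n$ is needed to print a state. A standard argument shows that it is hard to avoid even for the decision alone. Take a CNF formula with $d$ variables and $M$ clauses of any width. A polynomial-size circuit of X, CX and CCX gates counts the violated clauses using $\log_2M+O(1)$ extra qubits~\cite{barenco}. Require the extra qubits to be zero at the start, and the counter to be zero at the end.

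A satisfying assignment gives a $0$-solution. Conversely, the circuit permutes basis states, so any $(1/3)$-solution has in its support a basis state that meets both requirements. Deciding two-moment instances in time $2^{(1-c)n}\mathrm{poly}(n,G)$ would therefore decide CNF formulas of unbounded width in time $2^{(1-c)d}\mathrm{poly}(d,M)$. The recent algorithms for bounded width are not known to achieve this~\cite{after}.

\section{Future Plans}
\emph{Efficiency.} QAnchor has not been implemented. A trial has polynomial overhead over simulation and the solver stops at its first success, but the proved number of trials is far too large for practice at $\eps=0.05$. Better constants and an empirical comparison with QSolver are the next steps. Unlike that of dReal, our \textit{unsat} answer is probabilistic, so a deterministic version is also desirable. Our lower bound leaves room to save a factor $\kappa^{o(1)}$ in the exponent.

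\emph{Extensibility.} Lemma~\ref{lem:cost} uses the fact that each interval concerns a single outcome, as in QSolver. Intervals on marginal probabilities, and tolerances in total variation distance, are not covered.

\section{Conclusion}
QAnchor solves all five constraint types of QSolver, at any number of moments, in $2^{O(\kappa)}nG2^n$ operations. For a fixed tolerance this is polynomial in the number of moments and nearly linear in the length of the state vector. For probability constraints on Clifford programs it is polynomial in the input size. Under the randomized Satisfiability Hypothesis, the exponent $\kappa=\eps^{-2}\ln(1+\eps\sqrt m)$ cannot be reduced by any fixed power.

\end{document}
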